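\documentclass[aps,prd,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Gluon Helicity from Gradient Flow,\\ and the Wess--Zumino Term Missed by the Topological Current}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The total gluon helicity $\Delta G$ is obtained from the large momentum limit of the Chern--Simons number released when the gauge field on a time slice is cooled briefly. This operator needs no gauge fixing, Wilson line or renormalization, and its limit has no logarithm of the momentum to be matched. The Coulomb-gauge operators used so far differ from $\Delta G$ by a Wess--Zumino term that is not power suppressed. We show that this term is nonzero in a polarized quark at four loops, so that $\Delta G$ is not the matrix element of the topological current even in perturbation theory.
\end{abstract}

\maketitle

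The gluon helicity $\Delta G=\int_0^1dx\,\Delta g(x)$ is one of the measurable terms in the partonic sum rule for the proton spin~\cite{JM,manohar}. It is a light-cone correlation, which lattice quantum chromodynamics (QCD) can reach only indirectly. Ji, Zhang and Zhao~\cite{JZZ} argued that, up to a perturbative matching, it is the infinite momentum frame (IMF) limit of $\vec E\times\vec A_\perp$~\cite{chen}, that is, of $\vec E\times\vec A$ in the Coulomb gauge. The idea was generalized in Refs.~\cite{HJZ,JZZ2} and applied in Ref.~\cite{yang}. Its most advanced form uses the topological current $K^\mu$ in the Coulomb gauge, for which no matching is expected~\cite{PYZ}, and has given $\Delta G=0.231(17)(44)$ at $10~{\rm GeV}^2$~\cite{zhao}. This requires gauge fixing and non-perturbative renormalization, while the alternatives with a spacelike Wilson line~\cite{BB,HJZ,PYZ} are linearly divergent. The identification of $\Delta G$ with $K^\mu$ is known to be ambiguous under large gauge transformations~\cite{JM,BB,bass}. In perturbation theory it is held to be exact, and it has been used to fix the evolution of $\Delta G$ to all orders~\cite{AL,dFV}.

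In this paper, we construct a finite and fully gauge-invariant Euclidean operator whose IMF limit is the gluon helicity with an adjustable cutoff at small $x$. The limit follows from Lorentz covariance, with no expansion in the coupling, and we give the one-loop conversion to the $\overline{\rm MS}$ scheme. We then show that the two Coulomb-gauge operators do not have this limit. For a weak non-Abelian Weizs\"acker--Williams field, $\vec E\times\vec A_\perp$ gives one quarter of the helicity and $K^0$ gives zero. Finally, we reduce the difference between $\Delta G$ and $K^\mu$ in a polarized quark to an explicit integral of definite sign. It first appears at four loops, where it contradicts the all-order relations of Refs.~\cite{AL,dFV}.\\

We absorb the coupling in the field, $D_\mu=\partial_\mu+iA_\mu$, and write $a_s=\alpha_s/4\pi$. The proton moves along the 3-direction with positive helicity. Let $\tau=\xi^0-\xi^3$ and $P=(P^0+P^3)/2$. After integration over $x$, the factorization definition~\cite{manohar,BB} reads $a_s\Delta G=\langle\hat G\rangle$ in a normalized state, with
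\begin{equation}
\hat G=\frac1{16\pi^2}\int d^2\xi_\perp\int d\tau\int_{-\infty}^{\tau}d\tau'\,
\epsilon^{ij}F^a_{\tau i}(\tau')\,{\cal L}^{ab}(\tau',\tau)\,F^b_{\tau j}(\tau)\ .
\label{G}
\end{equation}
The fields lie on the plane $\xi^0+\xi^3=0$, ${\cal L}$ is the light-like gauge link, and $\epsilon^{12}=1$. The higher odd moments are local. For $n\ge1$,
\begin{equation}
\frac1{16\pi^2}\Big\langle\int d^2\xi_\perp d\tau\,\epsilon^{ij}F^a_{\tau i}\,(D_\tau^{2n-1}F_{\tau j})^a\Big\rangle
=(-1)^{n-1}\int dx\,(xP)^{2n}\,a_s\Delta g(x)\ .
\label{moments}
\end{equation}

The construction is easiest to see for free photons, whose helicity is counted by $\int d^3\xi\,\vec A\cdot\vec B$. Let the field cool according to $\partial_s\vec A=-\vec\nabla\times\vec B$, which damps a transverse mode by $e^{-s\vec k^2}$. The helicity lost after a time $s$ counts each photon with the weight $1-e^{-2s\vec k^2}$. It is lost at the rate $2\int d^3\xi\,\vec B\cdot\vec\nabla\times\vec B$, in which the potential no longer appears.

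In QCD we use two flows in succession,
\begin{equation}
\partial_tA_\mu=D_\nu F_{\nu\mu}\ ,\qquad \partial_s\vec A=-\vec D\times\vec B\ .
\end{equation}
The first is the four-dimensional Euclidean gradient flow~\cite{luscher}, run to a fixed time $t>0$. Gauge-invariant local fields at $t>0$ need no renormalization beyond that of the coupling and quark masses~\cite{LW}. The second flow then cools the resulting field on one time slice. Our operator is
\begin{equation}
\hat S(t,s)=\frac1{8\pi^2}\int_0^sds'\int d^3\xi\ \vec B^a\cdot(\vec D\times\vec B)^a
=N_{\rm CS}\big|_{0}-N_{\rm CS}\big|_{s}\ .
\label{S}
\end{equation}
Here $N_{\rm CS}=-(1/8\pi^2)\int{\rm tr}({\cal A}\,d{\cal A}+\frac23{\cal A}^3)$ with ${\cal A}=iA_\mu d\xi^\mu$, and the second form follows from $\delta N_{\rm CS}=(1/8\pi^2)\int d^3\xi\,\vec B^a\cdot\delta\vec A^a$. The first form is invariant under all gauge transformations, small or large. Measuring $N_{\rm CS}$ by cooling is borrowed from studies of the sphaleron rate~\cite{cooling}, and the flow was used as a regulator for parton physics in Refs.~\cite{MO,shindler}.

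Let $g_t(x)$ be the distribution $a_s\Delta g(x)$ formed from the fields at flow time $t$. We now show that
\begin{equation}
\lim_{P\to\infty}\big\langle\hat S(t,\omega/P^2)\big\rangle=\int dx\,g_t(x)\,\big(1-e^{-2\omega x^2}\big)\ .
\label{main}
\end{equation}
As in an operator product expansion, the statement is for each Taylor coefficient in $\omega$. The corrections to each coefficient are of order $1/P^2$.

The derivative $\partial_s^n\hat S$ at $s=0$ is the integral of a local gauge-invariant polynomial of dimension $2n+3$ in the fields at time $t$, and is therefore finite. A monomial with $k\ge2$ field strengths and $m$ covariant derivatives has $2k+m=2n+3$. Decompose it into light-cone components. Since the first flow is covariant, the forward matrix element of a component with boost weight $j$ is exactly proportional to $P^j$. A derivative has weight at most one, and so does a field strength, by antisymmetry. Thus $j\le k+m=2n+3-k$. Rotational symmetry about the 3-axis requires an even number of transverse indices, and the total number of indices is odd, so $j$ is odd.

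Normalizing the state divides by $2P^0$, and $s^n$ supplies $P^{-2n}$. Only $j=2n+1$ survives, and all other terms are suppressed by at least $1/P^2$. This forces $k=2$, with every factor replaced by its leading component. Using $\partial_s\vec B=\vec D^2\vec B+O(B^2)$ and integrating by parts,
\begin{align}
\partial_s^n\hat S\big|_{s=0}&=\frac{2^{n}}{16\pi^2}\int d^3\xi\ \vec B\cdot\vec D\times(\vec D^2)^{n-1}\vec B+O(B^3)\nonumber\\
&\to\frac{2^{n}}{16\pi^2}\int d^3\xi\ \epsilon^{ij}F_{\tau i}\,D_\tau^{2n-1}F_{\tau j}\ .
\end{align}
By Eq.~(\ref{moments}), the term of order $\omega^n$ tends to $-\int dx\,g_t(x)(-2\omega x^2)^n/n!$. This proves Eq.~(\ref{main}).

The conflict between the IMF and ultraviolet limits found in Ref.~\cite{JZZ} does not arise, because the covariant regulator $t$ stays fixed during the boost. The weight in Eq.~(\ref{main}) removes $x\lesssim\omega^{-1/2}$. Assuming as usual that the first moment converges, the right-hand side tends to $G(t)=\int dx\,g_t(x)$ as $\omega\to\infty$.\\

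To relate $G(t)$ to $\Delta G$, and to compare with earlier work, we need the exact relation between $\hat G$ and the topological current. Take ${\cal A}$ in a covariant gauge, restrict the null plane to $|\tau|\le L$, and let $V(\tau,\xi_\perp)$ be the Wilson line from $-L$ to $\tau$. The field ${\cal A}^V=V^{-1}{\cal A}V+V^{-1}dV$ has no $\tau$ component, so that
\begin{equation}
N_{\rm CS}[{\cal A}^V]=\frac1{16\pi^2}\int d^2\xi_\perp d\tau\,\epsilon^{ij}A^{V,a}_i\partial_\tau A^{V,a}_j\ .
\label{LC}
\end{equation}
This equals $\hat G$ up to a term containing $A_i(-L)$. The transformation law of the Chern--Simons form is
\begin{equation}
N_{\rm CS}[{\cal A}^V]=N_{\rm CS}[{\cal A}]+\frac1{24\pi^2}\int{\rm tr}(V^{-1}dV)^3+\frac1{8\pi^2}\oint{\rm tr}(dV\,V^{-1}{\cal A})\ .
\label{law}
\end{equation}
The second term is the Wess--Zumino functional~\cite{WZ} $W[U]$ of the complete line $U(\xi_\perp)=V(L,\xi_\perp)$. Therefore
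\begin{equation}
\hat G=N_{\rm CS}+\hat W\ ,\qquad \hat W=W[U]+\mbox{surface terms}\ ,
\label{identity}
\end{equation}
where each surface term contains a transverse potential at $\tau=\pm L$. For $U=e^{-i\phi}$, the interpolation $V=e^{-i\sigma\phi}$ with $0\le\sigma\le1$ gives
\begin{equation}
W[U]=\frac1{96\pi^2}\int d^2\xi_\perp\,f^{abc}\epsilon^{ij}\phi^a\partial_i\phi^b\partial_j\phi^c+O(\phi^4)\ .
\label{WZ}
\end{equation}

We write $\langle N_{\rm CS}\rangle=a_s\Delta G_K$. This is the forward matrix element of the topological current. In perturbation theory it is the same in covariant and Coulomb gauges, and it is the quantity identified with $\Delta G$ in Refs.~\cite{PYZ,zhao,AL,dFV}. Three-gluon terms and contributions at $x=0$ have been discussed before in the non-perturbative relation between $\Delta G$ and the anomaly~\cite{BB,bass,hatta}. In perturbation theory the winding density in Eq.~(\ref{law}) is usually dropped as a total derivative. This is not allowed here, since $V$ does not return to unity behind the proton.

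As $L\to\infty$, $\hat W$ consists of complete light-like Wilson lines and of fields at their far ends. Its expectation value is thus a forward scattering amplitude at infinite energy. We use the standard eikonal theorem for such amplitudes~\cite{BKS,balitsky}: each parton of the light-front Fock state keeps its momentum fraction, helicity and transverse position $b_k$, and acts as a Wilson line with color charge $T_k$. Now $\hat W$ is odd under reflections of the transverse plane. Two exchanged gluons carry only one transverse momentum, from which no such quantity can be formed. At least three exchanges are needed, so $\hat W$ does not contribute below order $a_s^3$, with or without flow.

We can now expand $G(t)$ at small flow time to one loop, that is, to order $a_s^2$. For a gluon target we may replace $\hat G$ by $N_{\rm CS}$. The $t$ derivative of the latter is the integral of the gauge-invariant local current $\tilde F^{\mu\nu}D^\rho F_{\rho\nu}$, whose expansion contains only gauge-invariant axial vectors. The only one of dimension three is the quark axial current, and those of higher dimension vanish in a massless on-shell state. The gluon matrix element is then independent of $t$, and the coefficient of $\Delta G$ has no one-loop correction.

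For a massless quark, the flow damps each of the two gluon lines by $e^{-tk^2}$, with virtuality $k^2=k_\perp^2/(1-x)$. With the splitting function in $4-2\epsilon$ dimensions~\cite{vogelsang},
\begin{align}
g_t(x)&=2a_s^2C_F\big[2-x+2\epsilon(1-x)\big]\frac{(e^{\gamma_E}\mu^2)^\epsilon}{\Gamma(1-\epsilon)}
\int_0^\infty\frac{dk_\perp^2}{(k_\perp^2)^{1+\epsilon}}\,e^{-2tk_\perp^2/(1-x)}\nonumber\\
&=-2a_s^2C_F\Big[(2-x)\Big(\frac1\epsilon+\ln\frac{2e^{\gamma_E}t\mu^2}{1-x}\Big)+2(1-x)\Big]\ .
\end{align}
The pole is the collinear singularity of the $\overline{\rm MS}$ distribution. Integrating the remainder over $x$, we obtain
\begin{equation}
G(t)=a_s(\mu)\Big\{\Delta G(\mu)-a_sC_F\Big[3\ln(2e^{\gamma_E}t\mu^2)+\frac92\Big]\Delta\Sigma(\mu)\Big\}+O(a_s^3,\,t\Lambda_{\rm QCD}^2)\ ,
\label{conv}
\end{equation}
where $\Delta\Sigma$ is the singlet axial charge. Equations (\ref{S}), (\ref{main}) and (\ref{conv}) determine $\Delta G$ from gauge-invariant Euclidean matrix elements.\\

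Now we turn to the Coulomb-gauge operators. Consider the field of a sheet of color charge moving at the speed of light~\cite{MV},
\begin{equation}
A^0=A^3=\phi(\xi_\perp)\,\delta_\ell(\tau)\ ,\qquad A^1=A^2=0\ .
\label{sheet}
\end{equation}
Here $\delta_\ell$ is a smooth profile with unit area and width $\ell$, and $\phi$ is small, smooth and rapidly decreasing. This is an exact solution of the Yang--Mills equations with a light-like source, and the IMF limit is $\ell\to0$. Since ${\cal A}\propto d\tau$, both $N_{\rm CS}$ and the surface terms vanish, and $\hat G=W[e^{-i\phi}]$. This is generally nonzero. An SU(2) example is $\phi^a\propto(1,\xi^1,\xi^2)\,e^{-\xi_\perp^2}$, for which the integrand of Eq.~(\ref{WZ}) is proportional to $e^{-3\xi_\perp^2}$. The proof of Eq.~(\ref{main}) applies to this field, so $\hat S$ reproduces $\hat G$.

Let $V=e^{-i\theta}$ transform Eq.~(\ref{sheet}) to the Coulomb gauge at $\xi^0=0$. To first order $\nabla^2\theta=-\partial_3A^3$, and for $\ell\to0$
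\begin{equation}
\theta(k_\perp,\xi^3)=-\tfrac12\,{\rm sgn}(\xi^3)\,e^{-|k_\perp||\xi^3|}\,\phi(k_\perp)\ .
\end{equation}
This $V$ is close to unity and tends to unity at infinity. Hence $N_{\rm CS}\propto\int d^3\xi\,K^0$ remains zero.

The electric field vanishes outside the sheet, so only the interior contributes to $\vec E\times\vec A$. There the Coulomb condition $\partial_3A^3=-\partial_iA^i$ keeps $A^3$ bounded as $\ell\to0$, and $V$ becomes the Wilson line times a $\tau$-independent matrix. The integral of $(\vec E\times\vec A)^3$ then takes the form of Eq.~(\ref{LC}). By Eq.~(\ref{law}) it is the difference of $W$ between the two faces, where $\theta=\pm\phi/2+O(\phi^2)$. As $W$ begins at cubic order, the corrections to $\theta$ do not matter, and the factor is $(\frac12)^3-(-\frac12)^3$. To leading order in $\phi$,
\begin{equation}
\frac1{16\pi^2}\int d^3\xi\,(\vec E^a\times\vec A^a_\perp)^3\to\frac14\,\hat G\ ,\qquad N_{\rm CS}=0\ .
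\label{quarter}
\end{equation}
Neither discrepancy decreases with the boost. Both occur at tree level, where the matching coefficient is already fixed to one by free gluons. The boost argument of Ref.~\cite{JZZ} leaves open the boundary condition of $1/\nabla^+$, and the Coulomb gauge selects one that is inequivalent to Eq.~(\ref{G}).\\

It remains to show that $\hat W$ does not average to zero in a polarized quantum state. We do so for a massless quark of positive helicity, averaged over color. A Fock state with one or two partons is symmetric under a reflection of the transverse plane, and contributes nothing at any order of the eikonal interaction. The first contribution comes from three partons, with probability $O(a_s^2)$, each exchanging one gluon. Thus $\langle\hat W\rangle=O(a_s^5)$, and the same counting holds for a gluon target. This explains why $\Delta G$ and $\Delta G_K$ evolve identically through three loops~\cite{MVV,dFV}.

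At this order the partons produce the classical field of Eq.~(\ref{sheet}), with $\phi^a=-2\alpha_s\sum_kT_k^a\ell_k$ and $\ell_k=\ln|\xi_\perp-b_k|$. It has no transverse components, so the surface terms vanish. Equation (\ref{WZ}) then involves the totally antisymmetric integral $I=\int d^2\xi_\perp\,\ell_0\,\epsilon^{ij}\partial_i\ell_1\partial_j\ell_2$. We use complex positions, with $u=b_1-b_0$, $v=b_2-b_0$ and $w=v/u$. The integral depends only on $w$, is bounded, vanishes for real $w$, and obeys $\nabla_w^2I=2\pi\,{\rm Im}\,w/|w(1-w)|^2$. These properties identify it as $-\pi D_2(w)$, where
\begin{equation}
D_2(w)={\rm Im}\,{\rm Li}_2(w)+\ln|w|\arg(1-w)
\end{equation}
is the Bloch--Wigner function, which has the sign of ${\rm Im}\,w$~\cite{zagier}. On three-parton states, therefore,
\begin{equation}
\hat W=\frac{\alpha_s^3}{2\pi}\,{\cal T}\,D_2(w)\ ,\qquad
{\cal T}=f^{abc}T_0^aT_1^bT_2^c=-i\,[T_0\cdot T_1,\,T_0\cdot T_2]\ .
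\label{W3}
\end{equation}
Since $T_0\cdot T_1+T_0\cdot T_2+T_1\cdot T_2$ is fixed, ${\cal T}$ is a commutator with each of these operators. Its expectation value vanishes when any pair is in a definite color representation. Only the interference terms in $q\to qgg$ and in $q\to qq\bar q$ with identical quarks remain.

The wave functions follow from light-front perturbation theory~\cite{LB}. Denote the momentum fractions by $z_k$, and set
\begin{equation}
z_{kl}=z_k+z_l\ ,\quad X^2=\sum_{k<l}z_kz_l|b_k-b_l|^2\ ,\quad m_{kl}=\frac{z_kz_l|b_k-b_l|^2}{X^2}\ ,\quad\lambda^2=\frac{\alpha_s}{2\pi^2}\ .
\end{equation}
In position space the rules are as follows. A parton of helicity $h$ emits a gluon at relative position $r$, keeping a fraction $\zeta$ of its momentum, with amplitude $-i\lambda T^a\eta$. Here $\eta=\zeta^{1/2-h}/(r\sqrt{1-\zeta})$ for positive gluon helicity and $\eta=\zeta^{1/2+h}/(\bar r\sqrt{1-\zeta})$ for negative. For $g^\pm\to q^+\bar q^-$, with quark fraction $\zeta$ and $r=b_q-b_{\bar q}$, one has $\eta=\zeta/\bar r$ and $-(1-\zeta)/r$, respectively. Two successive splittings give the product of these amplitudes times $z_{kl}^{1/2}z_j|R|^2/X^2$, where $R$ separates the spectator $j$ from the center of the pair $(kl)$. This is the solution of the free three-body equation that factorizes as the pair shrinks. An instantaneous vertex gives $-\lambda^2z_0z_1z_2{\cal V}/X^2$, with
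\begin{equation}
{\cal V}=\frac1{\sqrt{z_1z_2}}\Big(\frac{t^{a_2}t^{a_1}}{z_{02}}-[t^{a_1},t^{a_2}]\frac{z_1-z_2}{z_{12}^2}\Big)\ ,\qquad
{\cal V}=\frac{2\,t^a\otimes t^a}{z_{02}^2}\ ,
\end{equation}
for the emission of gluons $1^+2^-$ and of a quark pair $(2,0)$, respectively.

For $qgg$ we label the quark by 0 and write the state as $-\lambda^2(\psi_{12}|12\rangle+\psi_{21}|21\rangle)$, with $|12\rangle=t^{a_1}t^{a_2}$. For gluon helicities $(++)$ the rules give
\begin{equation}
\sqrt{z_1z_2}\,\psi_{12}=\frac1{u(v-u)}\ ,\qquad\sqrt{z_1z_2}\,\psi_{21}=\frac1{v(u-v)}\ .
\end{equation}
The $(--)$ amplitudes are $z_0$ times the complex conjugates. For $(+-)$,
\begin{align}
\sqrt{z_1z_2}\,X^2\psi_{12}&=z_{01}z_2(z_{01}w-z_1)+H\ ,\qquad
\sqrt{z_1z_2}\,X^2\psi_{21}=\frac{z_0z_1}{\bar w}-H\ ,\nonumber\\
H&=\frac{z_0}{z_{12}}\Big[z_{01}z_2^2-\frac{z_0z_2^2}{1-w}-\frac{z_1^2}{1-\bar w}\Big]\ ,
\end{align}
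and $(-+)$ follows from $1\leftrightarrow2$. In each case the interference has the form
\begin{equation}
{\rm Im}(\psi_{21}^*\psi_{12})=-\Omega F\ ,\qquad\Omega=\frac{{\rm Im}\,w}{|u|^4\,|w(1-w)|^2}\ .
\end{equation}
Multiplying out, $z_1z_2F$ equals $1$ for $(++)$, $-z_0^2$ for $(--)$, and $(m_{02}z_2z_{01}^2-m_{01}z_1)/z_{12}$ for $(+-)$. The sum over the four helicity configurations is
\begin{equation}
F_{gg}=\frac{\chi(z_{12})-m_{01}\chi(z_1)-m_{02}\chi(z_2)}{z_1z_2z_{12}}\ ,\qquad\chi(z)=z^2(2-z)\ .
\label{Fgg}
\end{equation}
This is positive, because $\chi$ increases on $[0,1]$ and $m_{01}+m_{02}\le1$.

For the color factor we use $T_0\cdot T_1|12\rangle=-\frac12N_c|12\rangle$ and, from the Fierz identity, $T_0\cdot T_2|12\rangle=\frac14\delta^{a_1a_2}$. With $\langle21|12\rangle=-C_F/2N_c$, the commutator in Eq.~(\ref{W3}) gives
\begin{equation}
\langle21|{\cal T}|12\rangle=-\frac i8\,(N_c^2-1)\ .
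\end{equation}

For $qq\bar q$ we label the antiquark by 0. Interference requires both quarks to have positive helicity. The state is $-\lambda^2(\psi_1|1\rangle-\psi_2|2\rangle)$, where in $|1\rangle$ quark 1 continues the incoming line and the pair $(02)$ is an octet. We find
\begin{equation}
X^2\psi_1=\frac{z_1}{z_{02}}\Big[z_2(1+z_0)+\frac{z_0z_1}w-\frac{z_2}{\bar w}\Big]\ ,
\end{equation}
and $\psi_2$ follows from $z_1\leftrightarrow z_2$, $w\to1/w$. Then
\begin{equation}
{\rm Im}(\psi_2^*\psi_1)=-\Omega F_{q\bar q}\ ,\qquad F_{q\bar q}=\frac{m_{12}(1-z_0^2)}{z_{01}z_{02}}>0\ .
\label{Fqq}
\end{equation}
If $\Pi_k$ projects the pair $(0k)$ on the singlet, $T_0\cdot T_k=1/2N_c-N_c\Pi_k/2$. Hence $\langle2|{\cal T}|1\rangle=\frac i4N_c^2\langle2|\Pi_2\Pi_1|1\rangle=\frac i4C_F^2$. With the Fermi sign, this channel contributes with the same sign as $qgg$.

The amplitudes can be checked by reading positions as angles~\cite{map}. Their squares should then equal $z_0z_1z_2/X^4$ times the triple-collinear splitting functions~\cite{CG}. At $z_k=1/3$ and $w=i$, both give $X^4\sum|\psi|^2=\frac{266}{81}C_F^2-\frac5{18}C_FC_A$ for $qgg$, and $\frac{13}{81}C_FT_F$ for a pair of a different flavor.

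We now integrate with the measure $\frac12dz_1dz_2\,d^2u\,d^2v$, where the factor $\frac12$ accounts for identical partons. The overall size gives $\int d^2u/|u|^2=\pi\ln(\mu^2R_{\rm IR}^2)$, with $R_{\rm IR}$ an infrared cutoff. Collecting factors,
\begin{equation}
\Delta G-\Delta G_K=a_s^4\big[\delta_q\ln(\mu^2R_{\rm IR}^2)+{\rm const}\big]\ ,
\label{diff}
\end{equation}
where
\begin{equation}
\delta_q=-16\pi\int_{z_1+z_2<1}\!\!dz_1dz_2\int d^2w\,\frac{{\rm Im}\,w\;D_2(w)}{|w(1-w)|^2}\,
\Big[(N_c^2-1)F_{gg}+2C_F^2F_{q\bar q}\Big]\ .
\label{delta}
\end{equation}
There is no subdivergence. Both $F$'s are bounded by $4(|u|^2+|v|^2+|u-v|^2)/X^2$, and the triangle integral $\int dz_1dz_2\,|u|^2/X^2=2D_2(w)/{\rm Im}\,w$ has only logarithmic singularities.

The integrand of Eq.~(\ref{delta}) is positive, so $\delta_q<0$. For a bound, we drop $F_{q\bar q}$ and replace $m_{01}\chi(z_1)+m_{02}\chi(z_2)$ by $\chi(\max(z_1,z_2))$. The $z$ integral becomes $\int_{1/2}^1dy\,(3+3y-y^2)/y=3\ln2+9/8$. The $w$ integral is $3\pi\zeta(3)/2$, as follows from inversion symmetry and the series $D_2(re^{i\varphi})=\sum_nr^n\sin n\varphi\,(1/n^2-\ln r/n)$ for $r<1$. Thus
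\begin{equation}
\delta_q<-24\pi^2\zeta(3)\Big(3\ln2+\frac98\Big)(N_c^2-1)\ ,
\end{equation}
which is below $-7.2\times10^3$ for $N_c=3$.

Equation (\ref{diff}) depends on the infrared cutoff and is independent of $P$. Neither a matching coefficient nor an extrapolation in $1/P$ can remove it. Moreover, the renormalization of the topological current makes $\Delta\Sigma+2n_fa_s\Delta G_K$ scale independent to all orders~\cite{larin,LW2}. For the measurable helicity we obtain instead
\begin{equation}
\frac d{d\ln\mu^2}\big(\Delta\Sigma+2n_fa_s\Delta G\big)=2n_fa_s^5\,\big(\delta_q\Delta\Sigma+\delta_g\Delta G\big)+\ldots\ .
\end{equation}
The coefficient $\delta_g$ is determined by Eq.~(\ref{W3}) in a gluon state, and we have not evaluated it here. The first moment of the four-loop splitting function $\Delta P_{gq}$ thus differs by $\delta_q$ from the value implied by the axial anomaly. A direct four-loop calculation can test Eq.~(\ref{delta}).\\

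In conclusion, the gluon helicity is the IMF limit of the Chern--Simons number released in a short cooling time. The operator is finite and free of Gribov ambiguities, and it resolves a known range of $x$. It retains the Wess--Zumino term, which the Coulomb-gauge topological current omits entirely and which $\vec E\times\vec A_\perp$ reproduces only in part. We have not estimated this term in the proton, where it is governed by the coupling at hadronic distances. It is a systematic effect of unknown size in the existing lattice results~\cite{yang,zhao}. A calculation with Eq.~(\ref{S}) will need large momenta, since the corrections to Eq.~(\ref{main}) include $\omega/(tP^2)$. It will also benefit from extending Eq.~(\ref{conv}) to finite $\omega$ and to higher orders.

\begin{thebibliography}{99}

\bibitem{JM} R.~L.~Jaffe and A.~V.~Manohar, Nucl.\ Phys.\ B {\bf 337}, 509 (1990).

\bibitem{manohar} A.~V.~Manohar, Phys.\ Rev.\ Lett.\ {\bf 66}, 289 (1991).

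\bibitem{JZZ} X.~Ji, J.-H.~Zhang, and Y.~Zhao, Phys.\ Rev.\ Lett.\ {\bf 111}, 112002 (2013), arXiv:1304.6708.

\bibitem{chen} X.-S.~Chen, X.-F.~L\"u, W.-M.~Sun, F.~Wang, and T.~Goldman, Phys.\ Rev.\ Lett.\ {\bf 100}, 232002 (2008).

\bibitem{HJZ} Y.~Hatta, X.~Ji, and Y.~Zhao, Phys.\ Rev.\ D {\bf 89}, 085030 (2014).

\bibitem{JZZ2} X.~Ji, J.-H.~Zhang, and Y.~Zhao, Phys.\ Lett.\ B {\bf 743}, 180 (2015).

\bibitem{yang} Y.-B.~Yang {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 118}, 102001 (2017).

\bibitem{PYZ} Z.~Pang, F.~Yao, and J.-H.~Zhang, JHEP {\bf 07}, 222 (2024), arXiv:2404.00693.

\bibitem{zhao} D.-J.~Zhao {\it et al.}, arXiv:2512.24315.

\bibitem{BB} I.~I.~Balitsky and V.~M.~Braun, Phys.\ Lett.\ B {\bf 267}, 405 (1991).

\bibitem{bass} S.~D.~Bass, Rev.\ Mod.\ Phys.\ {\bf 77}, 1257 (2005).

\bibitem{AL} G.~Altarelli and B.~Lampe, Z.\ Phys.\ C {\bf 47}, 315 (1990).

\bibitem{dFV} D.~de~Florian and W.~Vogelsang, Phys.\ Rev.\ D {\bf 99}, 054001 (2019), arXiv:1902.04636.

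\bibitem{luscher} M.~L\"uscher, JHEP {\bf 08}, 071 (2010).

\bibitem{LW} M.~L\"uscher and P.~Weisz, JHEP {\bf 02}, 051 (2011).

\bibitem{cooling} J.~Ambj{\o}rn and A.~Krasnitz, Nucl.\ Phys.\ B {\bf 506}, 387 (1997); G.~D.~Moore, Phys.\ Rev.\ D {\bf 59}, 014503 (1999).

\bibitem{MO} C.~Monahan and K.~Orginos, JHEP {\bf 03}, 116 (2017).

\bibitem{shindler} A.~Shindler, Phys.\ Rev.\ D {\bf 110}, L051503 (2024), arXiv:2311.18704.

\bibitem{WZ} J.~Wess and B.~Zumino, Phys.\ Lett.\ B {\bf 37}, 95 (1971); E.~Witten, Commun.\ Math.\ Phys.\ {\bf 92}, 455 (1984).

\bibitem{hatta} Y.~Hatta, Phys.\ Rev.\ D {\bf 102}, 094004 (2020), arXiv:2009.03657.

\bibitem{BKS} J.~D.~Bjorken, J.~B.~Kogut, and D.~E.~Soper, Phys.\ Rev.\ D {\bf 3}, 1382 (1971).

\bibitem{balitsky} I.~Balitsky, Nucl.\ Phys.\ B {\bf 463}, 99 (1996).

\bibitem{vogelsang} W.~Vogelsang, Nucl.\ Phys.\ B {\bf 475}, 47 (1996).

\bibitem{MV} L.~McLerran and R.~Venugopalan, Phys.\ Rev.\ D {\bf 49}, 2233 (1994); Y.~V.~Kovchegov, Phys.\ Rev.\ D {\bf 54}, 5463 (1996).

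\bibitem{MVV} S.~Moch, J.~A.~M.~Vermaseren, and A.~Vogt, Nucl.\ Phys.\ B {\bf 889}, 351 (2014).

\bibitem{zagier} D.~Zagier, in {\it Frontiers in Number Theory, Physics, and Geometry II} (Springer, 2007), p.~3.

\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D {\bf 22}, 2157 (1980).

\bibitem{map} Y.~Hatta, JHEP {\bf 11}, 057 (2008).

\bibitem{CG} S.~Catani and M.~Grazzini, Nucl.\ Phys.\ B {\bf 570}, 287 (2000).

\bibitem{larin} S.~A.~Larin, Phys.\ Lett.\ B {\bf 303}, 113 (1993).

\bibitem{LW2} M.~L\"uscher and P.~Weisz, Eur.\ Phys.\ J.\ C {\bf 81}, 519 (2021), arXiv:2103.15440.

\end{thebibliography}
\end{document}
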